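\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vy}{\vc{y}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\mc}{\mathcal}
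\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}

\title{Statistical solutions to the barotropic Navier--Stokes system:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fanelli and Feireisl proved that the barotropic Navier--Stokes system with inflow and outflow admits a \emph{statistical solution}. It transports the law of the data along a measurable selection of weak solutions with the a.a.\ semigroup property. We give a simpler proof of their theorem, for the same pressure laws and the same data.
\begin{itemize}
\item The selected solution is a lexicographic minimum among continuous density--momentum trajectories. Its semigroup property and its measurability are each checked in a few lines.
\item The energy is not a state variable. The Skorokhod space, the abstract selection theorem, measurable set--valued maps and the chain rule for BV functions are not needed.
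\item The underlying sequential stability of weak solutions is deduced from classical interior results.
\end{itemize}
\end{abstract}

\section{Introduction}

Statistical solutions go back to Foias \cite{Foias} and to Vishik and Fursikov \cite{VF}. They describe the law of a flow with random data when uniqueness is not available. For compressible viscous fluids with general boundary conditions they were constructed by Fanelli and Feireisl \cite[Theorem 3.4]{FF}. Their proof belongs to a line of work that starts with the Markov selections of Krylov \cite{Kry} and their deterministic version due to Cardona and Kapitanski \cite{CK}. The method was carried over to compressible flows by Breit, Feireisl and Hofmanov\'a \cite{BFH} and by Basari\'c \cite{Bas}. Shorter selection procedures are now known for the Euler system, see \cite{FJL} and the survey \cite{Fsurvey}. They exploit the convexity of the set of dissipative solutions, which is not available for weak solutions.

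The purpose of this note is to prove the theorem of \cite{FF} directly, in the natural phase space.

\subsection{Problem formulation}

Throughout, $\Omega\subset\R^d$, $d=2,3$, is a bounded domain of class $C^2$ with outer normal $\vn$. The density $\vr$ and the velocity $\vu$ solve
\begin{equation}\label{NS}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb S(\Ds\vu)+\vr\vc g .
\end{split}
\end{equation}
Here $\Ds\vu$ is the symmetric gradient and
\[
\mathbb S(\Ds\vu)=2\mu\Big(\Ds\vu-\frac1d\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\qquad \mu>0,\ \lambda\ge0 .
\]
With $\vm=\vr\vu$, the boundary and initial conditions are
\begin{equation}\label{BC}
\vu|_{\partial\Omega}=\vu_B,\qquad \vr|_{\Gamma_{\rm in}}=\vr_B,\qquad [\vr,\vm](0)=[\vr_0,\vm_0],
\end{equation}
where $\Gamma_{\rm in}=\{x\in\partial\Omega\mid\vu_B\cdot\vn<0\}$ and $\Gamma_{\rm out}=\partial\Omega\setminus\Gamma_{\rm in}$. We abbreviate
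\[
\vc d_B=[\vr_B,\vu_B,\vc g],\qquad \xi=[\vr_0,\vm_0,\vc d_B].
\]

\subsection{Semiflow selection and pushforward measure}

The abstract theorem of \cite{CK} requires that a solution shifted by \emph{any} time be again a solution. Because of the energy inequality, this is known only for almost every time. The remedy in \cite{Bas,FF} is to add the energy as an independent, possibly discontinuous, state variable. In \cite{FF} it lives in a Skorokhod space, in which its compactness has to be proved. One then verifies five axioms for a set--valued map, including measurability for the Hausdorff metric. The abstract theorem shows that all five survive each of infinitely many minimizations. At the end the energy variable is removed again.

We avoid this detour. We keep Krylov's cost functionals, but regard them as defining a single \emph{lexicographic order} on trajectories. This order is preserved when a common initial segment is attached to two trajectories. The least solution therefore has the semigroup property at a time $s$ as soon as \emph{this one solution} can be cut and continued at \emph{this one time}, and any Lebesgue point will do. Nothing has to be inherited by intermediate solution sets. Measurability is read off from closed sets of inequality constraints. The idea of tolerating exceptional times in Krylov's method is due to Flandoli and Romito \cite{FR}, in the stochastic setting.

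The plan is the following.
\begin{itemize}
\item Sections \ref{sW} and \ref{sM} contain the definitions and the statement of the theorem.
\item Section \ref{sE} states what we take from the literature: existence for smooth boundary data and three interior results. It then proves weak sequential stability, for which \cite{FF} refers to a modification of the existence proof. A reader who grants that step may pass directly to Section \ref{sS}.
\item Sections \ref{sS} and \ref{sP} contain the proof of the theorem, and Section \ref{sC} a few comments.
\end{itemize}
No statement of \cite{FF} and no selection theorem is used.

\section{Weak solutions to the Navier--Stokes system}\label{sW}

As in \cite{FF}, we assume
\begin{equation}\label{EOS}
p\in C^1[0,\infty),\quad p(0)=0,\quad p'>0\ \text{in }(0,\infty),\quad
\underline p\,\vr^{\gamma-1}\le p'(\vr)\le\Ov p\,\vr^{\gamma-1}\ \text{for }\vr>1,
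\end{equation}
with $\underline p>0$ and $\gamma>d/2$. Fix a pressure potential $P$, that is, $P'(\vr)\vr-P(\vr)=p(\vr)$ and $P(0)=0$. It is convex, and both $p$ and $P$ are comparable to $\vr^\gamma$ for large $\vr$. The energy density
\[
E(\vr,\vm\,|\,\vu_B)=\frac{|\vm-\vr\vu_B|^2}{2\vr}+P(\vr),\qquad \vr>0,
\]
is extended by $0$ at $[\vr,\vm]=0$ and by $\infty$ elsewhere. It is convex and lower semicontinuous (l.s.c.) in $[\vr,\vm]$.

\subsection{Weak solutions, energy inequality}

We write
\begin{align*}
\mc E(t)&=\intO{E(\vr,\vm\,|\,\vu_B)(t)},\qquad \mc E_0=\mc E_0(\xi)=\intO{E(\vr_0,\vm_0\,|\,\vu_B)},\\
\mc I(t)&=\intO{\mathbb S(\Ds\vu):\Ds\vu}+\int_{\Gamma_{\rm out}}P(\vr)\,\vu_B\cdot\vn\D S_x+\int_{\Gamma_{\rm in}}P(\vr_B)\,\vu_B\cdot\vn\D S_x,\\
\mc W(t)&=\intO{\Big[\big(\mathbb S(\Ds\vu)-\vr\vu\otimes\vu-p(\vr)\mathbb I\big):\Grad\vu_B+\tfrac12\vr\vu\cdot\Grad|\vu_B|^2+\vr\vc g\cdot(\vu-\vu_B)\Big]},
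\end{align*}
and $\mc B=\{b\in C^1[0,\infty)\mid b'\in C_c[0,\infty)\}$.

\begin{Definition}[Finite energy weak solution]\label{Dweak}
For data $\xi$ in the set $\mc D$ of \eqref{data} below, $\mc U[\xi]$ denotes the set of pairs $[\vr,\vm]$ with the following properties.
\begin{itemize}
\item \textbf{Regularity.} The pair is weakly continuous from $[0,\infty)$ to $L^\gamma\times L^{2\gamma/(\gamma+1)}$, starts at $[\vr_0,\vm_0]$, and $\mc E\in L^\infty_{\rm loc}[0,\infty)$. Moreover $\vm=\vr\vu$ with $\vu-\vu_B\in L^2_{\rm loc}([0,\infty);W^{1,2}_0)$. There is a nonnegative outflow density, also denoted $\vr$, in $L^\gamma_{\rm loc}([0,\infty);L^\gamma(\Gamma_{\rm out},\vu_B\cdot\vn\D S_x))$.

\item \textbf{Mass.} Put $j=\vr\,(\vu_B\cdot\vn)^+$ on $\partial\Omega$. For $\varphi\in C^1_c([0,\infty)\times\Ov\Omega)$,
\begin{equation}\label{mass}
\begin{split}
\int_0^\infty\!\!\intO{[\vr\partial_t\varphi+\vm\cdot\Grad\varphi]}\dt&+\intO{\vr_0\varphi(0)}\\
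&=\int_0^\infty\!\!\Big(\int_{\partial\Omega}j\varphi\D S_x+\int_{\Gamma_{\rm in}}\vr_B\varphi\,\vu_B\cdot\vn\D S_x\Big)\dt .
\end{split}
\end{equation}
For $b\in\mc B$ and $\varphi\in C^1_c([0,\infty)\times(\Omega\cup\Gamma_{\rm in}))$,
\begin{equation}\label{ren}
\begin{split}
\int_0^\infty\!\!&\intO{\big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)-(b'(\vr)\vr-b(\vr))\Div\vu\,\varphi\big]}\dt\\
&+\intO{b(\vr_0)\varphi(0)}=\int_0^\infty\!\!\int_{\Gamma_{\rm in}}b(\vr_B)\varphi\,\vu_B\cdot\vn\D S_x\dt .
\end{split}
\end{equation}

\item \textbf{Momentum.} For $\bfphi\in C^1_c([0,\infty)\times\Omega;\R^d)$,
\begin{equation}\label{mom}
\int_0^\infty\!\!\intO{\big[\vm\cdot\partial_t\bfphi+\big(\vr\vu\otimes\vu+p(\vr)\mathbb I-\mathbb S(\Ds\vu)\big):\Grad\bfphi+\vr\vc g\cdot\bfphi\big]}\dt=-\intO{\vm_0\cdot\bfphi(0)} .
\end{equation}

\item \textbf{Energy.} For $0\le\psi\in C^1_c[0,\infty)$,
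\begin{equation}\label{en}
-\int_0^\infty\psi'\mc E\dt+\int_0^\infty\psi\,\mc I\dt\le\psi(0)\mc E_0+\int_0^\infty\psi\,\mc W\dt .
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}\label{Rdef}
Every element of $\mc U[\xi]$ is a finite energy weak solution in the sense of \cite[Definition 2.1]{FF}, with initial energy $\mc E_0(\xi)$. Indeed, by \eqref{en}, $\mc E(t)+\int_0^t(\mc I-\mc W)$ agrees a.e.\ with a nonincreasing left--continuous function not exceeding $\mc E_0$. This gives the BV representative of the energy used there.

We ask slightly more in \eqref{ren}, where the test functions may reach $\Gamma_{\rm in}$, as in \cite{CJN} and \cite[Definition 2.1]{FFH}. We also follow \cite{FFH} for the term $\frac12\vr\vu\cdot\Grad|\vu_B|^2$ in $\mc W$. It is printed with a minus sign in \cite{FF}, but smooth solutions satisfy the balance with the plus sign.
\end{Remark}

The functions $\vu$ and $j$ are determined by $\xi$ and $[\vr,\vm]$. For $j$ this is \eqref{mass}. The difference $\vc v$ of two velocities has zero trace and solves $\Div\mathbb S(\Ds\vc v)=0$ by \eqref{mom}, so it vanishes.

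Next, $|\mc W|\le\frac12\intO{\mathbb S(\Ds\vu):\Ds\vu}+c(1+|\mc E|)$ and $P$ is bounded below. Hence \eqref{en}, Korn's inequality and Gr\"onwall's lemma give
\begin{equation}\label{bound}
\sup_{t\le T}\intO{\Big[\vr^\gamma+\frac{|\vm|^2}{\vr}\Big]}+\int_0^T\Big(\|\vu\|_{W^{1,2}}^2+\int_{\Gamma_{\rm out}}\vr^\gamma\,\vu_B\cdot\vn\D S_x\Big)\dt\le c\,(1+|\mc E_0|),
\end{equation}
where $c$ depends on $T$ and on a bound for $\vc d_B$. The supremum extends from a.a.\ $t$ to all $t$ by weak lower semicontinuity.

\section{Main result}\label{sM}

Fix $k>d/2+1$, so that $W^{k,2}_0(\Omega)\subset C^1(\Ov\Omega)$, and set
\[
\mc H=W^{-k,2}(\Omega)\times W^{-k,2}(\Omega;\R^d),\qquad \mc T=C_{\rm loc}([0,\infty);\mc H).
\]
Since $L^\gamma\times L^{2\gamma/(\gamma+1)}$ is compactly embedded in $\mc H$, we have $\mc U[\xi]\subset\mc T$.

Let $r_i\in W^{k,2}_0(\Omega)$ and $\vc w_i\in W^{k,2}_0(\Omega;\R^d)$, $i\in\N$, be arbitrary, for instance the bases used in \cite{FF}. For $M\in\N$ consider the vectors in $\R^M$
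\begin{align*}
\vr_M&=\Big(\intO{\vr r_i}\Big)_{i\le M},&
\vc A&=\Big(\intO{\vr\vu\cdot\Grad r_i}\Big)_{i\le M},\\
\vm_M&=\Big(\intO{\vm\cdot\vc w_i}\Big)_{i\le M},&
\vc B&=\Big(\intO{\big[\big(\vr\vu\otimes\vu+p(\vr)\mathbb I-\mathbb S(\Ds\vu)\big):\Grad\vc w_i+\vr\vc g\cdot\vc w_i\big]}\Big)_{i\le M}.
\end{align*}
The observable $\vc Z=(\vr_M,\vm_M,\mc E)\in\R^{2M+1}$ is a function of the current state $[\vr,\vm,\vc d_B]$.

\subsection{Data space}

Fix $\underline\vr>0$. The data range over
\begin{equation}\label{data}
\mc D=\Big\{\xi\in X_{\mc D}\ \Big|\ [\vr_0,\vm_0]\in L^\gamma\times L^{2\gamma/(\gamma+1)},\ \mc E_0(\xi)<\infty,\ \vr_B\ge\underline\vr\Big\},
\end{equation}
where $X_{\mc D}=\mc H\times C(\partial\Omega)\times C^1(\Ov\Omega;\R^d)\times C(\Ov\Omega;\R^d)$. By coercivity and convexity of $E$, the sets $\{\xi\in\mc D\mid\mc E_0(\xi)\le c\}$ are closed in $X_{\mc D}$. Thus $\mc D$ and $\mc E_0$ are Borel. By \eqref{bound}, $[\vr(t),\vm(t),\vc d_B]\in\mc D$ for every solution and every $t$.

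We equip $\mc D$ with the stronger metric
\begin{equation}\label{metric}
\|\xi-\tilde\xi\|_{X_{\mc D}}+\|\vr_0-\tilde\vr_0\|_{L^1}+|\mc E_0(\xi)-\mc E_0(\tilde\xi)| .
\end{equation}
This does not change the Borel sets. Indeed the metric is separable, and its balls are Borel in $X_{\mc D}$ because $\mc E_0$ and the $L^1$ norm are l.s.c.\ there.

\subsection{Statistical solution}

Let $\mathfrak P[\mc D]$ be the set of Borel probability measures on $X_{\mc D}$ that give full measure to $\mc D$.

\begin{Definition}[Statistical solution, after \cite{FF}]\label{Dstat}
A \emph{statistical solution} is a family of affine maps $M_t:\mathfrak P[\mc D]\to\mathfrak P[\mc D]$, $t\ge0$, with $M_0={\rm id}$, such that for all $\mc V\in\mathfrak P[\mc D]$ and $\xi\in\mc D$:
\begin{itemize}
\item $t\mapsto M_t\mc V$ is weakly continuous;
\item for a.a.\ $s\ge0$, $M_{t+s}\mc V=M_tM_s\mc V$ for all $t\ge0$;
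\item $M_t\delta_\xi=\delta_{[\vr(t),\vm(t),\vc d_B]}$ for some $[\vr,\vm]\in\mc U[\xi]$ and all $t$, and $M_t\mc V=\int_{\mc D}M_t\delta_\xi\D\mc V(\xi)$.
\end{itemize}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[Fanelli and Feireisl]\label{main}
Assume \eqref{EOS} with $\gamma>d/2$.
\begin{itemize}
\item There is a Borel map $[\vr,\vm]:[0,\infty)\times\mc D\to\mc H$ such that, for every $\xi\in\mc D$, the trajectory $[\vr,\vm](\cdot\,;\xi)$ belongs to $\mc U[\xi]$ and, for a.a.\ $s\ge0$ including $s=0$,
\begin{equation}\label{semi}
[\vr,\vm](t+s;\xi)=[\vr,\vm]\big(t;[\vr,\vm](s;\xi),\vc d_B\big)\qquad\text{for all }t\ge0 .
\end{equation}

\item Let $\mc V_0$ be a finite Borel measure on $X_{\mc D}$ concentrated on $\mc D$, and let $\mc V_t$ be its image under $\xi\mapsto\big[[\vr,\vm](t;\xi),\vc d_B\big]$. Let $0\le\psi\in C^1_c[0,\infty)$ and $M\in\N$. Let $\Phi=\Phi(\vc r,\vc w,e)\in C^1(\R^M\times\R^M\times\R)$ have bounded gradient and satisfy $\partial_e\Phi\ge0$. Then
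\begin{equation}\label{Liouville}
\begin{split}
&-\int_0^\infty\psi'\int_{X_{\mc D}}\Phi(\vc Z)\D\mc V_t\dt+\int_{\mc D}\int_0^\infty\psi\,\partial_e\Phi(\vc Z)\,\mc I\dt\D\mc V_0\\
&\quad\le\psi(0)\int_{\mc D}\Phi(\vc Z(0))\D\mc V_0
+\int_{\mc D}\int_0^\infty\psi\,\Big[\nabla_{\vc r}\Phi(\vc Z)\cdot\vc A+\nabla_{\vc w}\Phi(\vc Z)\cdot\vc B+\partial_e\Phi(\vc Z)\,\mc W\Big]\dt\D\mc V_0 .
\end{split}
\end{equation}
The quantities integrated against $\mc V_0$ are evaluated along $[\vr,\vm](\cdot\,;\xi)$ and are Borel in $\xi$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{Rint}
As in \cite{FF}, no moment condition is imposed on $\mc V_0$. Thus \eqref{Liouville} is asserted whenever its two sides are defined in $[-\infty,\infty]$, the first term being read as an integral with respect to ${\rm d}t\times\mc V_0$. We prove it for each single datum, with all terms finite. By \eqref{bound}, all integrals converge absolutely if $\mc E_0$ is $\mc V_0$--integrable and $\vc d_B$ is $\mc V_0$--essentially bounded.
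\end{Remark}

\begin{Corollary}\label{cor}
The maps $M_t:\mc V_0\mapsto\mc V_t$ form a statistical solution.
\end{Corollary}

\section{Existence theory for the Navier--Stokes system}\label{sE}

\subsection{Known results}

Global existence is due to Chang, Jin and Novotn\'y \cite{CJN}. For the version with the outflow density and the differential energy inequality, see Feireisl and Novotn\'y \cite[Chapters 3 and 9]{FN}. We need it only for a dense set of data.

\begin{Proposition}[Global existence]\label{Pex}
Let $\xi\in\mc D$ with $\operatorname{ess\,inf}\vr_0>0$, and let $\vr_B,\vu_B,\vc g$ be restrictions of smooth functions on $\R^d$. Then $\mc U[\xi]\ne\emptyset$.
\end{Proposition}

The next statements are local and involve no boundary conditions. For (a) and (b) see \cite{Lions}, \cite[Chapters 5 and 6]{Fbook} and \cite[Chapter 7]{NS}. Part (c) is the lemma of DiPerna and Lions \cite{DL}. We write $Q=(0,T)\times\Omega$ and denote weak $L^1_{\rm loc}$ limits by a bar.

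\begin{Proposition}[Interior results]\label{Pint}
Let $[\vr_n,\vu_n]$ solve \eqref{NS} and the renormalized continuity equation in the sense of distributions in $Q$, with uniformly convergent forces $\vc g_n$. Suppose that $\vr_n^\gamma+\vr_n|\vu_n|^2$ is bounded in $L^\infty(0,T;L^1)$ and that $\vu_n\rightharpoonup\vu$ in $L^2(0,T;W^{1,2})$.
\begin{itemize}
\item[\rm(a)] The sequence $\vr_n$ is bounded in $L^{\gamma+\alpha}_{\rm loc}(Q)$ for some $\alpha>0$.
\item[\rm(b)] Let $\kappa=\lambda+2\mu(1-1/d)$. Along a subsequence, for all $h\in\mc B$,
\[
\Ov{h(\vr)p(\vr)}-\Ov{h(\vr)}\;\Ov{p(\vr)}=\kappa\big(\Ov{h(\vr)\Div\vu}-\Ov{h(\vr)}\Div\vu\big).
\]
\item[\rm(c)] If $0\le z\in L^\infty(Q)$, $\vc v\in L^2(0,T;W^{1,2})$, $f\in L^1(Q)$ and $\partial_tz+\Div(z\vc v)=f$, then
\[
\partial_tb(z)+\Div(b(z)\vc v)+(b'(z)z-b(z))\Div\vc v=b'(z)f\qquad\text{for all }b\in\mc B,
\]
both equations being understood in the sense of distributions.
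\end{itemize}
\end{Proposition}

\subsection{Weak sequential stability}

\begin{Proposition}\label{Pstab}
Let $\xi_n\to\xi$ in $\mc D$ for the metric \eqref{metric}, and let $[\vr_n,\vm_n]\in\mc U[\xi_n]$. Then a subsequence converges in $\mc T$ to some $[\vr,\vm]\in\mc U[\xi]$. Along it, $\vu_n\rightharpoonup\vu$ in $L^2(0,T;W^{1,2})$ and $j_n\rightharpoonup j$ in $L^\gamma((0,T)\times\partial\Omega)$ for every $T$.
\end{Proposition}

The strategy is that of Lions \cite{Lions}, and Step 3 is a form of Feireisl's bound on oscillations \cite{F01}. For the test function of Step 2 compare \cite{Kuk}, \cite[Section 4]{FF}; for the use of Hardy's inequality compare \cite{CJN,KNS}. We shorten the usual argument by renormalizing only bounded functions, and only in the interior. The inflow boundary is then handled by a tangent line inequality.

\begin{proof}
We fix $T$ and pass to subsequences freely; a diagonal argument covers all $T$. Let $\sigma(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega_\delta=\{x\in\Omega\mid\sigma<\delta\}$ and $\eta_\delta=\min\{\sigma/\delta,1\}$. The Lipschitz test functions used below are admissible by approximation.

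\smallskip\noindent\emph{Step 1: weak limits.}
By \eqref{bound}, $[\vr_n,\vm_n]$ is bounded in $L^\gamma\times L^{2\gamma/(\gamma+1)}$, which embeds compactly in $W^{-1,2}$ since $\gamma>d/2$. The time derivatives are bounded in $L^2(0,T;\mc H)$. By the Arzel\`a--Ascoli theorem, $[\vr_n,\vm_n]\to[\vr,\vm]$ in $C([0,T];W^{-1,2})$ and in $C_{\rm weak}([0,T];L^\gamma\times L^{2\gamma/(\gamma+1)})$. Estimate \eqref{bound} also gives the asserted weak limits $\vu$ and $j$, with $\vu-\vu_B\in L^2(0,T;W^{1,2}_0)$.

Pairing strong with weak convergence, we get $\vm=\vr\vu$ and $\vr_n\vu_n\otimes\vu_n\to\vr\vu\otimes\vu$ in distributions. By Sobolev's inequality, $\vr_n|\vu_n|^2$ is bounded in $L^\infty(0,T;L^1)\cap L^1(0,T;L^q)$ for some $q>1$. The last convergence therefore holds weakly in $L^r(Q)$ for some $r>1$.

\smallskip\noindent\emph{Step 2: no concentrations.}
Take $\vc N\in C^1(\Ov\Omega;\R^d)$ equal to $\Grad\sigma$ near $\partial\Omega$. The field $\bfphi=\delta\eta_\delta\vc N$ vanishes on $\partial\Omega$ and satisfies
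\[
|\bfphi|\le c\delta,\qquad |\Grad\bfphi|\le c(1_{\Omega_\delta}+\delta),\qquad \Div\bfphi=1_{\Omega_\delta}+O(\delta).
\]
Testing the momentum equation with it on $[0,T]$ gives
\[
\int_0^T\!\!\int_{\Omega_\delta}p(\vr_n)\dx\dt\le c\delta+c\int_0^T\!\!\int_{\Omega_\delta}\big(\vr_n|\vu_n|^2+|\Grad\vu_n|\big)\dx\dt .
\]
The right side tends to $0$ with $\delta$, uniformly in $n$. Together with Proposition \ref{Pint}(a), and with \eqref{bound} near $t=0$ and $t=T$, this shows that $p(\vr_n)$ is equi--integrable in $Q$.

\smallskip\noindent\emph{Step 3: size of the oscillations.}
Let $\nu=\nu_{t,x}$ be the Young measure of $\vr_n$. Write $\Ov h=\int h\D\nu$ and
\begin{align*}
\operatorname{Var}(h)&=\frac12\iint\big(h(a)-h(a')\big)^2\D\nu(a)\D\nu(a'),\\
\mc C(h)&=\frac1{2\kappa}\iint\big(h(a)-h(a')\big)\big(p(a)-p(a')\big)\D\nu(a)\D\nu(a').
\end{align*}
Proposition \ref{Pint}(b) reads
\begin{equation}\label{flux}
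\Ov{h(\vr)\Div\vu}=\Ov h\,\Div\vu+\mc C(h).
\end{equation}
By uniform approximation, it holds for every continuous $h$ that is constant for large arguments.

Let $h_K(a)=\min\{\max\{a,1/K\},K\}$, $K>1$. By \eqref{EOS}, $|p(a)-p(a')|\ge\frac12\underline p\,|a-a'|$ whenever $|a-a'|\ge2$. Hence $\operatorname{Var}(h_K)\le2+c\,\mc C(h_K)$, and \eqref{flux} yields
\[
\int_Q\mc C(h_K)=\lim_{n\to\infty}\int_Q\big(h_K(\vr_n)-\Ov{h_K}\big)\Div\vu_n\le c\Big(\int_Q\operatorname{Var}(h_K)\Big)^{1/2}\le c\Big(1+\int_Q\mc C(h_K)\Big)^{1/2}.
\]
These integrals are thus bounded uniformly in $K$. By monotone convergence,
\begin{equation}\label{osc}
\mc C({\rm id}),\ \operatorname{Var}({\rm id})\in L^1(Q).
\end{equation}

\smallskip\noindent\emph{Step 4: the inflow boundary.}
Let $b\in\mc B$ and $h(a)=ab'(a)-b(a)$. By \eqref{ren} and the argument of Step 1, $b(\vr_n)\to\Ov b$ in $L^2(0,T;W^{-1,2})$, so $b(\vr_n)\vu_n\rightharpoonup\Ov b\vu$ in $L^2(Q)$. A compact part of $\Gamma_{\rm in}$ lies in the inflow boundary of $\xi_n$ for large $n$. We may therefore pass to the limit in \eqref{ren} and obtain
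\begin{equation}\label{renbar}
\partial_t\Ov b+\Div(\Ov b\vu)+\Ov h\,\Div\vu+\mc C(h)=0,\qquad \Ov b|_{t=0}=b(\vr_0),\qquad \Ov b|_{\Gamma_{\rm in}}=b(\vr_B),
\end{equation}
in the same weak sense. By Hardy's inequality, $(\vu-\vu_B)/\sigma\in L^2(Q)$, whence
\begin{equation}\label{Hardy}
(\vu-\vu_B)\cdot\Grad\eta_\delta\to0\quad\text{in }L^1(Q)\text{ as }\delta\to0 .
\end{equation}

The measures $\omega_\delta=(\vu_B\cdot\Grad\eta_\delta)^+\dx\dt$ converge weakly--$*$ on $\Ov Q$ to $\omega=1_{\Gamma_{\rm in}}|\vu_B\cdot\vn|\D S_x\dt$. We claim that
\begin{equation}\label{trace}
\Ov b\,\omega_\delta\to b(\vr_B)\,\omega\quad\text{weakly--$*$ on }\Ov Q .
\end{equation}
Since $\Ov b$ is bounded, any cluster point is dominated by a multiple of $\omega$. It is therefore determined by test functions $\varphi\in C^1_c((0,T)\times(\Omega\cup\Gamma_{\rm in}))$. On the support of such a $\varphi$ we have $\vu_B\cdot\Grad\eta_\delta\ge0$ for small $\delta$. Testing \eqref{renbar} with $\varphi(1-\eta_\delta)$ and using \eqref{Hardy} gives $\int\varphi\,\Ov b\D\omega_\delta\to\int\varphi\,b(\vr_B)\D\omega$, as claimed.

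\smallskip\noindent\emph{Step 5: no oscillations.}
Fix $K$ and let
\[
b(a)=a\log\big(h_K(a)/K\big)-h_K(a).
\]
Then $b'=\log(h_K/K)$. Thus $b\in\mc B$ is convex, constant on $[K,\infty)$, and $ab'(a)-b(a)=h_K(a)$.

Choose a smooth concave $\Theta$ with $\Theta(a)=a$ for $a\le1$ and $\Theta(a)=2$ for $a\ge3$. For $L\ge\max\{K,\max\vr_B\}$ put
\[
\Theta_L(a)=L\Theta(a/L),\qquad H_L(a)=\Theta_L(a)-a\Theta_L'(a),\qquad z=\Ov{\Theta_L},\qquad \Delta=\Ov b-b(z).
\]
As $b=b\circ\Theta_L$, Jensen's inequality shows that the bounded function $\Delta$ is nonnegative.

By \eqref{renbar} for $\Theta_L$, we have $\partial_tz+\Div(z\vu)=f_L$ with $f_L=\Ov{H_L}\Div\vu+\mc C(H_L)$. We renormalize this equation with $b$ by Proposition \ref{Pint}(c). The initial time is included by setting $z=\Theta_L(\vr_0)$, $\vu=0$, $f_L=0$ for $t<0$. Subtracting the result from \eqref{renbar} for $b$, we find
\begin{equation}\label{defect}
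\partial_t\Delta+\Div(\Delta\vu)+\mc C(h_K)=\big(h_K(z)-\Ov{h_K}\big)\Div\vu-b'(z)f_L,\qquad \Delta|_{t=0}=0 .
\end{equation}

Extend $\vr_B$ to a nonnegative continuous function on $\Ov\Omega$. By convexity,
\[
0\le\Delta\le\Ov b-b(\vr_B)-b'(\vr_B)(z-\vr_B).
\]
Apply \eqref{trace} to $b$ and to $\Theta_L$. Since $\Theta_L(\vr_B)=\vr_B$ on $\partial\Omega$, we get $\int\Delta\D\omega_\delta\to0$.

Now test \eqref{defect} with $(T-t)\eta_\delta$. The time derivative contributes $\int_Q\Delta\eta_\delta\ge0$. By \eqref{Hardy}, the flux satisfies
\[
\int_Q(T-t)\Delta\,\vu\cdot\Grad\eta_\delta\le T\int\Delta\D\omega_\delta+o(1)\to0 .
\]
Consequently,
\begin{equation}\label{key}
\int_Q(T-t)\,\mc C(h_K)\le\int_Q(T-t)\Big[\big(h_K(z)-\Ov{h_K}\big)\Div\vu-b'(z)f_L\Big].
\end{equation}

Two applications of dominated convergence finish this step. First let $L\to\infty$, so that $z\to\vr$ a.e. We have $0\le H_L\le\Theta_L$, $H_L=0$ on $[0,L]$, and $0\le H_L'\le c$ with $c$ independent of $L$. Hence $\Ov{H_L}\le z$ and $0\le\mc C(H_L)\le c\,\mc C({\rm id})$, and both $\Ov{H_L}$ and $\mc C(H_L)$ tend to $0$ a.e. As $b'(z)=0$ for $z\ge K$,
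\[
|b'(z)f_L|\le\|b'\|_\infty\big(K|\Div\vu|+c\,\mc C({\rm id})\big)\in L^1(Q).
\]
So \eqref{key} holds with $z$ replaced by $\vr$ and without the last term.

Next let $K\to\infty$. The function $h_K(\vr)-\Ov{h_K}$ tends to $0$ a.e.\ and is dominated by $\operatorname{Var}({\rm id})^{1/2}$, which lies in $L^2(Q)$ by \eqref{osc}. We conclude that $\mc C({\rm id})=0$ a.e. Since $p$ is strictly increasing, $\nu$ is a Dirac mass a.e., that is, $\vr_n\to\vr$ in measure.

\smallskip\noindent\emph{Step 6: the limit is a solution.}
By Steps 2 and 5, $p(\vr_n)\to p(\vr)$ and $P(\vr_n)\to P(\vr)$ in $L^1(Q)$. Hence \eqref{mass}--\eqref{mom} pass to the limit. Moreover $\mc E_n\rightharpoonup\mc E$ and $\mc W_n\rightharpoonup\mc W$ in $L^1(0,T)$, while $\mc E_0(\xi_n)\to\mc E_0(\xi)$ by \eqref{metric}.

In $\int\psi\,\mc I_n\dt$, the inflow term converges and the viscous term is weakly l.s.c. The outflow term is $\int\psi\int_{\partial\Omega}\Pi(a_n,j_n)\D S_x\dt$, where $a_n=(\vu_{B,n}\cdot\vn)^+$ converges uniformly to $a=(\vu_B\cdot\vn)^+$ and
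\[
\Pi(a,j)=aP(j/a)\ \text{ if }a>0,\ j\ge0,\qquad \Pi(0,0)=0,\qquad \Pi=\infty\ \text{ otherwise}.
\]
Since $P$ is convex and superlinear, $\Pi$ is convex and l.s.c., so this term is weakly l.s.c.\ as well. In particular $\Pi(a,j)$ is integrable. Thus $j=0$ where $a=0$, and $j/a$ is an outflow density of the required class. This proves \eqref{en}.
\end{proof}

\begin{Corollary}\label{Ccomp}
For every $\xi\in\mc D$, the set $\mc U[\xi]$ is nonempty and compact in $\mc T$.
\end{Corollary}

\begin{proof}
For compactness take $\xi_n=\xi$ in Proposition \ref{Pstab}. For existence, replace $\vr_0$ by $\vr_0+1/n$, keep $\vm_0$, and approximate $\vc d_B$ by smooth data with $\vr_{B,n}\ge\underline\vr$. Then $\xi_n\to\xi$ in the metric \eqref{metric}, and Propositions \ref{Pex} and \ref{Pstab} apply.
\end{proof}

\section{Measurable semiflow selection}\label{sS}

\subsection{Shift and continuation}

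For $\vy,\tilde\vy\in\mc T$ with $\tilde\vy(0)=\vy(s)$, let $\vy\cup_s\tilde\vy$ be the trajectory equal to $\vy(t)$ for $t\le s$ and to $\tilde\vy(t-s)$ for $t\ge s$.

\begin{Lemma}\label{Lshift}
Let $\vy=[\vr,\vm]\in\mc U[\xi]$. For a.a.\ $s>0$,
\[
\vy(s+\cdot)\in\mc U[\vy(s),\vc d_B],\qquad\text{and}\qquad \vy\cup_s\tilde\vy\in\mc U[\xi]\ \text{ for all }\tilde\vy\in\mc U[\vy(s),\vc d_B].
\]
\end{Lemma}

\begin{proof}
Let $s$ be a Lebesgue point of $t\mapsto[\vr(t),\vm(t),\mc E(t)]\in L^1\times L^1\times\R$. It is also one of $t\mapsto b(\vr(t))$ for every $b\in\mc B$, since $b$ is Lipschitz. Let $\chi_\ep(t)$ decrease smoothly from $1$ to $0$ on $[s,s+\ep]$, with $|\chi_\ep'|\le2/\ep$. Multiply the test functions in \eqref{mass}--\eqref{en} by $\chi_\ep$, or by $1-\chi_\ep$, and let $\ep\to0$.

Each relation splits into one on $[0,s]$ and one on $[s,\infty)$. Their terms at $t=s$ are given by $\vr(s)$, $b(\vr(s))$, $\vm(s)$, $\mc E(s)$, and have opposite signs. The relations on $[s,\infty)$ are the first assertion. Adding those on $[0,s]$ to the relations for $\tilde\vy(\cdot-s)$ gives the second.
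\end{proof}

\subsection{The least solution}

Let $(\ell_i,\vc f_i)_{i\ge1}$ enumerate all pairs consisting of a positive integer and an element of a fixed orthonormal basis of $\mc H$. Following Krylov \cite{Kry}, set
\[
J_i(\vy)=\int_0^\infty e^{-\ell_it}\arctan\langle\vy(t),\vc f_i\rangle_{\mc H}\dt .
\]
These functionals are continuous on $\mc T$, and $|J_i|<2$. They separate points. Indeed, if $\beta$ is bounded and continuous and $\int_0^\infty e^{-\ell t}\beta(t)\dt=0$ for all $\ell\ge1$, then $\beta(-\log\tau)$ is orthogonal to all polynomials on $(0,1)$, so $\beta=0$.

Write $\vy\prec\tilde\vy$ if $J_i(\vy)<J_i(\tilde\vy)$ at the first index $i$ where the two values differ. This is a total order on $\mc T$. Minimizing $J_1,J_2,\dots$ in turn over $\mc U[\xi]$ gives a decreasing sequence of nonempty compact sets, by Corollary \ref{Ccomp}. Their intersection consists of the least element of $\mc U[\xi]$, which we call $\vc U(\xi)$.

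\begin{Proposition}[Semiflow selection]\label{Psel}
The map $\vc U:\mc D\to\mc T$ is Borel. For every $\xi\in\mc D$, the solution $\vy=\vc U(\xi)$ satisfies $\vy(s+\cdot)=\vc U(\vy(s),\vc d_B)$ for $s=0$ and for a.a.\ $s>0$.
\end{Proposition}

\begin{proof}
\emph{Semigroup property.} The case $s=0$ is trivial. Take $s$ as in Lemma \ref{Lshift} and put $\tilde\vy=\vc U(\vy(s),\vc d_B)$. If $\tilde\vy\ne\vy(s+\cdot)$, then $\tilde\vy\prec\vy(s+\cdot)$, since both lie in $\mc U[\vy(s),\vc d_B]$. But
\[
J_i(\vy\cup_s\tilde\vy)-J_i(\vy)=e^{-\ell_is}\big(J_i(\tilde\vy)-J_i(\vy(s+\cdot))\big)\qquad\text{for all }i .
\]
Hence $\vy\cup_s\tilde\vy\prec\vy$. This is impossible, because $\vy\cup_s\tilde\vy\in\mc U[\xi]$.

\smallskip\noindent\emph{Measurability.} For closed $F\subset\mc T$, Proposition \ref{Pstab} shows that
\[
C_F=\big\{(\xi,c_1,c_2,\dots)\in\mc D\times\R^{\N}\ \big|\ \text{some }\vy\in\mc U[\xi]\cap F\text{ has }J_i(\vy)\le c_i\text{ for all }i\big\}
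\]
is closed. Put $v_i(\xi)=J_i(\vc U(\xi))$. By minimality, a solution in $\mc U[\xi]$ with $J_i\le v_i(\xi)$ for all $i<n$ has $J_i=v_i(\xi)$ for these $i$, and $J_n\ge v_n(\xi)$. Therefore
\begin{align*}
v_n(\xi)\le c\ &\Longleftrightarrow\ \big(\xi,v_1(\xi),\dots,v_{n-1}(\xi),c,2,2,\dots\big)\in C_{\mc T},\\
\vc U(\xi)\in F\ &\Longleftrightarrow\ \big(\xi,v_1(\xi),v_2(\xi),\dots\big)\in C_F .
\end{align*}
The first equivalence shows, by induction, that each $v_n$ is Borel. The second then shows that $\vc U$ is Borel.
\end{proof}

\section{Statistical solutions -- proof of Theorem \ref{main}}\label{sP}

Set $[\vr,\vm](t;\xi)=\vc U(\xi)(t)$. The evaluation $(t,\vy)\mapsto\vy(t)$ is continuous, so the first part of the theorem follows from Proposition \ref{Psel}.

\medskip\noindent\emph{The inequality for one datum.}
Fix $\xi$ and put $\vc F=(\vc A,\vc B,\mc W-\mc I)\in L^1_{\rm loc}[0,\infty)$. For $t<0$ set $\vc Z(t)=\vc Z(0)$ and $\vc F(t)=0$. The functions $r_i$, $\vc w_i$ are $C^1$ limits of compactly supported ones. Hence \eqref{mass}, \eqref{mom} and \eqref{en} say that, in distributions on $\R$, $\vc Z'=\vc F$ in the first $2M$ components and $\vc Z'\le\vc F$ in the last.

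Convolve with a nonnegative mollifier supported in $(0,\ep)$. The same relations then hold pointwise for $\vc Z_\ep$ and $\vc F_\ep$, and $\vc Z_\ep(0)=\vc Z(0)$. Since $\partial_e\Phi\ge0$, we have $\frac{\rm d}{{\rm d}t}\Phi(\vc Z_\ep)\le\nabla\Phi(\vc Z_\ep)\cdot\vc F_\ep$. Multiply by $\psi$ and integrate by parts. As $\ep\to0$, $\vc Z_\ep\to\vc Z$ a.e.\ and locally boundedly, and $\vc F_\ep\to\vc F$ in $L^1_{\rm loc}$. Thus
\begin{equation}\label{path}
-\int_0^\infty\psi'\,\Phi(\vc Z)\dt\le\psi(0)\Phi(\vc Z(0))+\int_0^\infty\psi\,\nabla\Phi(\vc Z)\cdot\vc F\dt .
\end{equation}

\medskip\noindent\emph{Integration over the data.}
Recall that $\vu$ and $j$ are determined by $\xi$ and $\vy\in\mc U[\xi]$. By Proposition \ref{Pstab}, they depend weakly continuously on $(\xi,\vy)$. Along $\vy=\vc U(\xi)$, the averages of $\vr,\vm,\vu,\Grad\vu,j$ over small space--time balls are therefore Borel in $\xi$. They are also continuous in the centre. Letting the radius tend to $0$, we obtain versions of these functions that are jointly Borel in $(t,x,\xi)$.

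By Fubini's theorem, every term of \eqref{path} is then Borel in $\xi$, including the separate contributions of $\vc A$, $\vc B$, $\mc W$ and $\mc I$. Move the term with $\mc I$ to the left and integrate against $\mc V_0$. By the definition of $\mc V_t$, this gives \eqref{Liouville}, and Theorem \ref{main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The maps $M_t$ are pushforwards along continuous trajectories that stay in $\mc D$. This gives all properties in Definition \ref{Dstat} except the semigroup identity. For the latter, observe that
\[
\big\{(s,\xi)\ \big|\ \vc U(\xi)(s+\cdot)\ne\vc U\big(\vc U(\xi)(s),\vc d_B\big)\big\}
\]
is a Borel set whose section at each $\xi$ is Lebesgue null. Given $\mc V\in\mathfrak P[\mc D]$, its section at a.a.\ $s$ is $\mc V$--null by Fubini's theorem. For such $s$, $M_{t+s}\mc V=M_tM_s\mc V$ for all $t\ge0$.
\end{proof}

\section{Conclusion}\label{sC}

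The selection uses three facts only: solutions exist, they are sequentially stable, and each of them can be cut and continued at almost every time. The proof of Proposition \ref{Psel} therefore applies to any problem with these properties whose trajectories are continuous in a separable Hilbert space.

The selected map is Borel and does not depend on $\mc V_0$. As in \cite{FF}, it may depend on the enumeration of the cost functionals, and the argument does not remove the exceptional times in \eqref{semi}.

\begin{thebibliography}{99}

\bibitem{Bas} D.~Basari\'c. Semiflow selection for the compressible Navier--Stokes system. \emph{J. Evol. Equ.} 21 (2021), 277--295.

\bibitem{BFH} D.~Breit, E.~Feireisl, M.~Hofmanov\'a. Solution semiflow to the isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 235 (2020), 167--194.

\bibitem{CK} J.~E.~Cardona, L.~Kapitanski. Semiflow selection and Markov selection theorems. arXiv:1707.04778.

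\bibitem{CJN} T.~Chang, B.~J.~Jin, A.~Novotn\'y. Compressible Navier--Stokes system with general inflow--outflow boundary data. \emph{SIAM J. Math. Anal.} 51 (2019), 1238--1278.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FF} F.~Fanelli, E.~Feireisl. Statistical solutions to the barotropic Navier--Stokes system. \emph{J. Stat. Phys.} 181 (2020), 212--245. Numbering as in arXiv:2003.04431.

\bibitem{FFH} F.~Fanelli, E.~Feireisl, M.~Hofmanov\'a. Ergodic theory for energetically open compressible fluid flows. \emph{Phys. D} 423 (2021); arXiv:2006.02278.

\bibitem{F01} E.~Feireisl. On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable. \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

\bibitem{Fbook} E.~Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.

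\bibitem{Fsurvey} E.~Feireisl. The Euler system of gas dynamics. arXiv:2603.29619.

\bibitem{FJL} E.~Feireisl, A.~J\"ungel, M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a. Maximal dissipation and well-posedness of the Euler system of gas dynamics. arXiv preprint, 2025.

\bibitem{FN} E.~Feireisl, A.~Novotn\'y. \emph{Mathematics of Open Fluid Flows}. Birkh\"auser, 2022.

\bibitem{FR} F.~Flandoli, M.~Romito. Markov selections for the 3D stochastic Navier--Stokes equations. \emph{Probab. Theory Related Fields} 140 (2008), 407--458.

\bibitem{Foias} C.~Foias. Statistical study of Navier--Stokes equations, I. \emph{Rend. Sem. Mat. Univ. Padova} 48 (1972), 219--348.

\bibitem{Kry} N.~V.~Krylov. The selection of a Markov process from a Markov system of processes, and the construction of quasidiffusion processes. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 691--708.

\bibitem{Kuk} P.~Kuku\v{c}ka. On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains. \emph{Math. Methods Appl. Sci.} 32 (2009), 1428--1451.

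\bibitem{KNS} Y.-S.~Kwon, A.~Novotn\'y, V.~Satko. Dissipative solutions to compressible Navier--Stokes equations with general inflow--outflow data: existence, stability and weak strong uniqueness. arXiv:1905.02667.

\bibitem{Lions} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{NS} A.~Novotn\'y, I.~Stra\v{s}kraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.

\bibitem{VF} M.~I.~Vishik, A.~V.~Fursikov. \emph{Mathematical Problems of Statistical Hydromechanics}. Kluwer, 1988.

\end{thebibliography}

\end{document}
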